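\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb}

\newcommand{\hv}{{\bf h}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Uc}{\mathcal{U}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\title{A Short Proof of Opportunistic Secrecy\\ under a Strict Delay Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khalil, Koyluoglu, El Gamal and Youssef showed that a block fading wiretap channel can carry a constant secret rate even when each packet must be decoded within its own coherence interval. We give a short proof of their theorem. Packets are sent with an ordinary channel code, after being added to a hash of the words sent in the previous super-block. The transmitted words are then i.i.d.\ whatever the hash function is, and the secrecy analysis reduces to one exponential moment and one use of the chain rule. The same argument covers a transmitter that knows both channel gains and one that knows only the main gain. It yields secrecy of all packets jointly, exponentially small leakage, and the capacity at high signal-to-noise ratio (SNR). The only coding theorem used is the one for the Gaussian channel without an eavesdropper.
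\end{abstract}

\section{Introduction}

A wireless link that carries confidential real-time traffic has two requirements that pull in opposite directions. A deadline forces each packet to be sent over the channel as it is at that moment. Secrecy favors waiting until the legitimate receiver has a better channel than the eavesdropper.

Each requirement is well understood alone. Wyner~\cite{Wyner} showed how a noisier eavesdropper channel can be turned into secrecy. Gopala, Lai and El Gamal~\cite{Gopala} showed that, under fading, an occasional advantage is enough if a codeword may span many coherence intervals. Without an eavesdropper, Hanly and Tse~\cite{Hanly} determined the rates that can be guaranteed in every interval. The direct combination, a separate wiretap code in each interval, loses secrecy whenever the eavesdropper has the larger gain~\cite{Bloch}.

Khalil, Koyluoglu, El Gamal and Youssef~\cite{Khalil} avoided this loss by exchanging a key, which has no deadline, and using it later as a one-time pad. Their main result \cite[Theorem~2]{Khalil} is an achievable rate under full channel state information (CSI) at the transmitter, which is optimal at high SNR \cite[Lemma~3]{Khalil}. Its proof splits each block into four streams, protects two of them by wiretap binning, and tracks the supply of key bits. A second scheme, based on the coding theorem of~\cite{Gopala}, treats a transmitter that knows only the main gain \cite[Theorem~5]{Khalil}.

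The closest later work is by Gungor, Tan, Koksal, El Gamal and Shroff~\cite{Gungor}, who determined the secrecy outage capacity under both CSI assumptions. They fill a key buffer by applying privacy amplification~\cite{BBCM} to the transmitted signals. Their analysis has a separate proof for each CSI assumption. It carries the privacy amplification theorem over from discrete to Gaussian observations, and it invokes a further theorem to pass from Shannon entropy to min-entropy. The rate we obtain is the zero-outage case of theirs, and the idea of hashing past transmissions is theirs as well. Using the ciphertext as part of the randomness that protects the next key goes back to~\cite{Khalil}.

Our contribution is the proof, which has three steps.
\begin{enumerate}
\item A uniform packet plus any function of the past is uniform. So the transmitted words and the eavesdropper's observations form an {\bf i.i.d.\ source whose law does not depend on the hash function}.
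\item A random function extracts the conditional {\bf Shannon} entropy of this source. One exponential moment averages over fading and noise together, so the converse bound for the Gaussian channel is all we need to know about the eavesdropper.
\item Conditioning on the {\bf later} transmitted words turns the equivocation of a group of packets into that of a single key.
\end{enumerate}
There is no wiretap code, rate splitting, key buffer, typical set or min-entropy, and no case distinction according to which channel is stronger. The first half of Step~2 is Hayashi's privacy amplification bound \cite[Theorem~1]{Hayashi}. The second half is a classical counterpart of an estimate of Tomamichel, Colbeck and Renner~\cite{TCR}. Both are proved in full below. Building secrecy from an ordinary code and a hash is also a known approach; see~\cite{HM}.

Section~II fixes the model. Section~III contains the proof and derives from it the full CSI results of~\cite{Khalil}. Section~IV treats main channel CSI, and Section~V concludes.

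\section{System Model}

We use the model of~\cite{Khalil}. Time is divided into $S$ super-blocks, each made of $B$ blocks of $n'$ symbols, and $n=SBn'$. Block $b$ of super-block $s$ is denoted $(s,b)$. When Alice sends $x$, Bob and Eve receive
\[
y=\sqrt{h_m}\,x+w_m,\qquad z=\sqrt{h_e}\,x+w_e,
\]
where the noises are white, circularly symmetric complex Gaussian, and of unit variance. The receivers are coherent, so phases are omitted. The state $\hv=(h_m,h_e)$ is constant within a block and i.i.d.\ across blocks. Eve knows the whole state sequence $\hv^n$. Alice learns $\hv$ (full CSI) or $h_m$ (main CSI) at the start of each block. Bob knows what Alice knows about the states, as the state-dependent codebooks of~\cite{Khalil} also require.

A \emph{power policy} is a function $P(\hv)\ge0$ with $\E[P(\hv)]\le\bar P$. It allows energy $n'P(\hv)$ in a block with state $\hv$. Logarithms are in base 2, and $x^+=\max\{x,0\}$. For a given policy, put
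\begin{align*}
c_m(\hv)&=\log(1+P(\hv)h_m), & c_e(\hv)&=\log(1+P(\hv)h_e),\\
R_s(P)&=\E\big[(c_m-c_e)^+\big], & R_d(P)&=\inf_{\hv}c_m(\hv).
\end{align*}
The infimum is over the possible states, from which a null set may be discarded.

The first super-block is reserved for initialization. At rate $R$, each block $(s,b)$ with $s\ge2$ carries a packet $W(s,b)$ of $k=\lceil n'R\rceil$ bits. The packets are uniform and independent of each other, of the states and of the noise. Alice may use private randomness and everything she has sent before. Bob must decode $W(s,b)$ at the end of block $(s,b)$, and his error probability is $P_e(s,b)$. We write $W_s$ for the $Bk$ packet bits of super-block $s$, and $W=(W_2,\dots,W_S)$.

\begin{definition}\label{def:ach}
The rate $R$ is \emph{achievable} if, for every $\epsilon>0$, all sufficiently large $n'$ and $B$, and every $S\ge2$, there is a code such that
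\begin{equation}\label{eq:packet}
P_e(s,b)\le\epsilon,\qquad R_e(s,b):=\frac1{n'}H(W(s,b)\mid Z^n,\hv^n)\ge R-\epsilon
\end{equation}
for all $(s,b)$ with $s\ge2$, and
\begin{equation}\label{eq:joint}
I(W;Z^n\mid\hv^n)\le\epsilon n.
\end{equation}
The supremum of the achievable rates is $C^F$ under full CSI and $C^M$ under main CSI.
\end{definition}

Condition~\eqref{eq:packet} is \cite[Definition~1]{Khalil}. We have added the joint secrecy condition~\eqref{eq:joint}, which makes every lower bound stronger. An upper bound needs it, as explained at the end of Section~III. The equivocation is also considered in~\cite{Khalil} for individual fading realizations, and we cover that notion too.

\begin{definition}
Given $\epsilon>0$, block $(s,b)$ is in \emph{secrecy outage} if $R_e(s,b)$, evaluated at the realized value of $\hv^n$ instead of being averaged over it, is at most $R-\epsilon$.
\end{definition}

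We use two textbook facts about $n'$ uses of the channel $y=x+w$ with codewords of energy at most $n'\rho$ \cite[Section~7.4]{Gallager}.
\begin{itemize}
\item[(G1)] If $0<r<\log(1+\rho)$, there is $c>0$ such that, for all large $n'$, some code with $2^{\lceil n'r\rceil}$ codewords has maximal error probability at most $e^{-cn'}$.
\item[(G2)] For every code, $I(X^{n'};Y^{n'})\le n'\log(1+\rho)$.
\end{itemize}

\section{Full Transmitter CSI}

We begin with a standard upper bound. It is used only to identify the high SNR limit.

\begin{theorem}\label{thm:upper}
For every $\bar P$,
\[
C^F\le\Gamma:=\E\big[\mathbf 1_{\{h_m>h_e\}}\log(h_m/h_e)\big].
\]
\end{theorem}

\begin{IEEEproof}
Conditions \eqref{eq:packet} and \eqref{eq:joint} depend only on the two marginal channels. We may therefore couple the noises so that, in each block, the weaker output is a degraded version of the stronger one. Fix the states. The channel is memoryless, so $I(W;Y^n\mid Z^n)\le\sum_iI(X_i;Y_i\mid Z_i)$. A term with $h_m\le h_e$ is zero. Otherwise $Z_i$ is $\sqrt{h_e/h_m}\,Y_i$ plus independent noise. Writing $H_{\rm d}$ for differential entropy, the term then equals $H_{\rm d}(Y_i)-H_{\rm d}(Z_i)\le\log(h_m/h_e)$. Averaging over the states, and applying Fano's inequality to each packet,
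\begin{align*}
(S-1)Bk&\le I(W;Z^n\mid\hv^n)+I(W;Y^n\mid Z^n,\hv^n)+H(W\mid Y^n,\hv^n)\\
&\le\epsilon n+n\Gamma+(S-1)B(1+\epsilon k).
\end{align*}
Divide by $n$, and let $S\to\infty$, $n'\to\infty$ and $\epsilon\to0$ in turn.
\end{IEEEproof}

The next theorem is the achievability result. Corollary~\ref{cor:khalil} will show that it contains \cite[Theorem~2]{Khalil}.

\begin{theorem}\label{thm:main}
Let $P$ be a power policy and let $0<R<\min\{R_s(P),R_d(P)\}$. There are constants $a,c>0$ such that, for all large $n'$ and all $B$ and $S$, some code obeying $P$ satisfies, for all $s\ge2$ and all $b$,
\begin{align}
P_e(s,b)&\le(B+1)e^{-cn'},\label{eq:err}\\
I(W_s;Z^n,W_{s+1},\dots,W_S\mid\hv^n)&\le a\,n'e^{-cB}.\label{eq:leak}
\end{align}
Moreover, $R$ is achievable, and it is achievable with no secrecy outage. In particular,
\begin{equation}\label{eq:rate}
C^F\ge\sup_P\,\min\{R_s(P),R_d(P)\}.
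\end{equation}
\end{theorem}

The proof uses one lemma. Its exponent depends only on the ratio $\gamma/L$, which will stay bounded away from zero as $n'$ grows.

\begin{lemma}\label{lem:hash}
Let $(U_b,T_b)$, $1\le b\le B$, be i.i.d.\ copies of a pair $(U,T)$, where $U$ takes values in a set $\Uc$ with $|\Uc|\le2^{L-2}$ and $T$ is arbitrary. Suppose that $H(U\mid T)\ge k+\gamma$, with $k$ a positive integer and $\gamma>0$. Then some function $F:\Uc^B\to\{0,1\}^{Bk}$ satisfies
\[
Bk-H(F(U^B)\mid T^B)\le\frac{L^2}{\gamma}\exp\Big(-\frac{B\gamma^2}{2L^2}\Big).
\]
\end{lemma}

\begin{IEEEproof}
Put $\xi=-\log p(U\mid T)\ge0$, and define $\xi_b$ likewise. Choose the values of $F$ independently and uniformly. Given $T^B=\tau$, the probability of the hash value $F(u)$ is $\sum_{u':F(u')=F(u)}p(u'\mid\tau)$. Its mean over $F$ is at most $p(u\mid\tau)+2^{-Bk}$. By Jensen's inequality, for $0<\lambda\le\ln2$,
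\begin{equation}\label{eq:jensen}
Bk-\E_F\,H(F(U^B)\mid T^B)\le\E\log\Big(1+2^{\sum_b(k-\xi_b)}\Big)\le\frac1\lambda\Big(\E\,e^{\lambda(k-\xi)}\Big)^B.
\end{equation}
The last step uses independence and the inequality $\theta\ln(1+x)\le\ln(1+x^\theta)\le x^\theta$, with $\theta=\lambda/\ln2\le1$.

We have $\E\xi=H(U\mid T)\ge k+\gamma$ and $\E\,2^{\xi}\le|\Uc|$. Since $\log^2$ is concave and increasing on $[4,\infty)$, it follows that $\E\xi^2\le\E\log^2(2^{\xi+2})\le L^2$. Take $\lambda=\gamma/L^2$, which is allowed because $\gamma\le L$ and $L\ge2$. As $e^{-x}\le1-x+x^2/2$ for $x\ge0$,
\[
\E\,e^{\lambda(k-\xi)}\le e^{\lambda k}\Big(1-\lambda(k+\gamma)+\frac{\lambda^2L^2}2\Big)\le e^{-\lambda\gamma+\lambda^2L^2/2}=e^{-\gamma^2/(2L^2)}.
\]
Substitute this in \eqref{eq:jensen}, and fix an $F$ that does at least as well as the average.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]

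{\bf Codebooks:} For a large integer $j$, let $r(\hv)$ be the largest element of $\{R,R+\frac1j,R+\frac2j,\dots,R+j\}$ that is at most $c_m(\hv)-\frac1j$. It exists because $R<R_d(P)$. As $j\to\infty$ we have $r\to c_m$ pointwise. By Fatou's lemma and $R<R_s(P)$, we can fix $j$ so that
\[
\mu:=\E\big[(r-c_e)^+\big]>R.
\]
For each of the finitely many values of $r$, take a code from (G1) with $\rho=2^{r+1/j}-1$. In state $\hv$, Alice sends a word $U$ of $\lceil n'r(\hv)\rceil\ge k$ bits by transmitting its codeword divided by $\sqrt{h_m}$. This obeys the policy, since $\rho\le P(\hv)h_m$. Bob recovers $U$ at the end of the block with error probability at most $e^{-cn'}$, for one constant $c>0$ valid in all states.

{\bf Encoding:} Let $V_s=(U(s,1),\dots,U(s,B))$ be the words sent in super-block $s$. Let $F$ be a function, chosen below, that maps $B$ words to $Bk$ bits. The words of $V_1$ consist of fresh uniform bits. For $s\ge2$, Alice forms
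\begin{equation}\label{eq:pad}
D_s=W_s\oplus F(V_{s-1}).
\end{equation}
The word $U(s,b)$ is the $b$th group of $k$ bits of $D_s$, filled up to its length with fresh uniform bits. It involves no packet of super-block $s$ other than $W(s,b)$, so the encoding is causal.

{\bf Error Analysis:} Bob obtains $W(s,b)$ from $U(s,b)$ and the $B$ words of $V_{s-1}$. Decoding a word requires no key, so the union bound gives \eqref{eq:err}.

{\bf Equivocation Computation:} Fix the states. Since $W_s$ is uniform and independent of $V_1,\dots,V_{s-1}$, so is $D_s$. Thus all the words are independent and uniform, and they are independent of the noise. Let $Z$ denote Eve's output in one block. When the states are random again, the triples $(U,Z,\hv)$ of the different blocks are therefore i.i.d., and \emph{their law does not depend on $F$}.

In a given state, the entropy of $U$ given $Z$ is nonnegative, and by (G2) it is at least $n'(r-c_e)$. Hence
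\[
H(U\mid Z,\hv)\ge n'\mu.
\]
Choose $F$ by Lemma~\ref{lem:hash}, with $T=(Z,\hv)$, $\gamma=n'\mu-k$ and $L=\lceil n'(R+j)\rceil+3$. Here $\Uc$ is the set of binary strings of length at most $L-3$. Both $\gamma/n'$ and $L/n'$ tend to positive constants. So, after decreasing $c$ if necessary, the bound in the lemma is at most $an'e^{-cB}$ for all large $n'$.

Fix the states once more, and let $Z_s$ be Eve's output in super-block $s$. Then
\begin{align}
H(W_s\mid Z^n,W_{s+1},\dots,W_S)
&\overset{(a)}{\ge}H(W_s\mid Z^n,V_s,\dots,V_S)\nonumber\\
&\overset{(b)}{=}H(F(V_{s-1})\mid Z^n,V_s,\dots,V_S)\nonumber\\
&\overset{(c)}{=}H(F(V_{s-1})\mid Z_{s-1})=:Bk-\delta_s.\label{eq:chain}
\end{align}
Step (a) holds because, by \eqref{eq:pad}, the later packets are functions of $V_s,\dots,V_S$. Step (b) holds because $V_s$ contains $D_s$. Step (c) holds because the pairs $(V_s,Z_s)$ of different super-blocks are independent. The quantity $\delta_s\ge0$ is a function of the states of super-block $s-1$, and our choice of $F$ says that $\E\delta_s\le an'e^{-cB}$. Averaging \eqref{eq:chain} over the states proves \eqref{eq:leak}.

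{\bf Achievability:} By \eqref{eq:leak} and the chain rule,
\[
R_e(s,b)\ge R-ae^{-cB},\qquad I(W;Z^n\mid\hv^n)\le(S-1)\,an'e^{-cB}.
\]
So \eqref{eq:packet} and \eqref{eq:joint} hold if we take $B=B_0$ large and then $n'$ large. For $B>B_0$, run the code built for $B_0$, with dummy packets before block $(2,1)$, and stop it after $SB$ blocks.

{\bf Secrecy Outage:} By \eqref{eq:chain}, block $(s,b)$ can be in outage only if $\delta_s\ge\epsilon n'$. Markov's inequality gives
\begin{equation}\label{eq:outage}
\Pr\{\delta_s\ge\epsilon n'\}\le ae^{-cB}/\epsilon.
\end{equation}
With full CSI, Alice knows $\delta_s$ before super-block $s$ starts. If $\delta_s\ge\epsilon n'$, let her encrypt fresh uniform bits in place of $W_s$ and declare an error, as the encoder of~\cite{Khalil} does when its key runs short. For fixed states, the strings she encrypts are still independent and uniform, so \eqref{eq:chain} applies to them. The withheld packets are independent of everything sent. Thus no block is in outage, and $P_e(s,b)$ grows by at most the probability in \eqref{eq:outage}, which is small once $B_0$ is large.
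\end{IEEEproof}

With $B=n'$, both \eqref{eq:err} and \eqref{eq:leak} are exponentially small in $n'$, so the scheme also has strong secrecy. We now recover the main theorem of~\cite{Khalil} in its original form.

\begin{corollary}[{\cite[Theorem~2]{Khalil}}]\label{cor:khalil}
Let $P$ be a power policy and let $q(\hv)\ge h_e$. Put
\[
R_k=\big(c_m-\log(1+Pq)\big)^+,\qquad R_2=(c_m-c_e)^+-R_k.
\]
Let $R_1(\hv)\ge0$ satisfy $\E R_1\le\E R_k$ and $R_1\le\min\{c_m,c_e\}$. Then
\[
C^F\ge\inf_{\hv}\,\{R_1(\hv)+R_2(\hv)\},
\]
and every smaller rate is achievable with no secrecy outage.
\end{corollary}

\begin{IEEEproof}
In every state, $R_1+R_2\le\min\{c_m,c_e\}+(c_m-c_e)^+=c_m$, so the infimum is at most $R_d(P)$. It is also at most the mean, and $\E[R_1+R_2]\le\E[R_k+R_2]=R_s(P)$. Apply Theorem~\ref{thm:main}.
\end{IEEEproof}

The high SNR result \cite[Lemma~3]{Khalil} follows as well. Its hypothesis $\E[1/\min(h_m,h_e)]<\infty$ can be weakened.

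\begin{lemma}\label{lem:snr}
If $\E[1/h_m]<\infty$, then $\lim_{\bar P\to\infty}C^F=\Gamma$.
\end{lemma}

\begin{IEEEproof}
Take $P=\kappa/h_m$ with $\kappa=\bar P/\E[1/h_m]$. Then $R_d(P)=\log(1+\kappa)\to\infty$, and by monotone convergence
\[
R_s(P)=\E\Big[\Big(\log\frac{1+\kappa}{1+\kappa h_e/h_m}\Big)^+\Big]\to\Gamma.
\]
Combine \eqref{eq:rate} with Theorem~\ref{thm:upper}.
\end{IEEEproof}

We close the section by explaining why \eqref{eq:joint} was added. Suppose that $R_s(P)>0$ and $R<R_d(P)$. For large $B$, Alice can use Theorem~\ref{thm:main} at a small rate to deliver one secret $k$-bit key during the first super-block. She can then add this same key to every packet. The ciphertexts are independent of the key and of the first super-block, so each packet alone is as secret as the key, and \eqref{eq:packet} holds. Thus \eqref{eq:packet} alone would permit rates up to $R_d(P)$, which can exceed $\Gamma$, while leaving the sum of any two packets unprotected. This is the familiar gap between individual and joint secrecy~\cite{Mansour}. The upper bounds in~\cite{Khalil} should accordingly be read with joint secrecy, and our achievability proof makes no use of this gap.

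\section{Only Main Channel CSI}

Apart from the optional last step of the proof of Theorem~\ref{thm:main}, Alice and Bob use the state only through $h_m$ and $P(\hv)$. No second scheme is therefore needed.

\begin{theorem}\label{thm:maincsi}
With the supremum taken over policies that depend only on $h_m$,
\begin{equation}\label{eq:ratemain}
C^M\ge\sup_{P(h_m)}\min\{R_s(P),R_d(P)\}.
\end{equation}
Every rate below the right-hand side is achievable with arbitrarily small outage probability. If $\E[1/h_m]<\infty$, then $\lim_{\bar P\to\infty}C^M=\Gamma$.
\end{theorem}

\begin{IEEEproof}
For such a policy, $c_m$ and $r$ are functions of $h_m$. The function $F$ is chosen in advance from the law of $(U,Z,\hv)$. So the code that satisfies \eqref{eq:err} and \eqref{eq:leak} needs only main CSI, and its outage probability is bounded by \eqref{eq:outage}. The policy used in Lemma~\ref{lem:snr} depends only on $h_m$, and $C^M\le C^F\le\Gamma$.
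\end{IEEEproof}

This contains \cite[Theorem~5]{Khalil}. That theorem achieves, with arbitrarily small outage probability, the rate $R^*\ge0$ given by
\[
R^*=\max_{P(h_m)}\min\big\{\E\big[(c_m-R^*-c_e)^+\big],\,R_d(P)\big\}.
\]
Dropping the term $-R^*$ inside the expectation shows that $R^*$ is at most the right-hand side of \eqref{eq:ratemain}.

\section{Conclusions}

The achievability theorems of~\cite{Khalil}, and their optimality at high SNR, follow from one rule: add to each packet a hash of the words sent in the previous super-block. The rule makes the transmitted words i.i.d., after which Lemma~\ref{lem:hash} and the three lines of \eqref{eq:chain} prove secrecy. The lemma uses only the collision probability of $F$, so a suitable hash can be found in any universal family. As in~\cite{Khalil}, the packets are assumed uniform and independent. The proof relies on this assumption, and we do not treat other message distributions.

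\end{document}
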